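# A short proof of the spectral theorem for random walks on Thurston's construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baik, Choi and Kim proved that a non-elementary random walk on the group generated by two filling multitwists is eventually pseudo-Anosov, and that its stretch factors grow at the rate given by the topological entropy of the walk. They assumed freeness and finite rank for the first statement, and a finite second moment for the second. We give a short proof of both, with no extra hypothesis in the first and only a finite first moment in the second. It consists of a classical spectral gap argument and two observations about $2\times2$ matrices.

## 1. Introduction

Let $S$ be a closed orientable surface of genus $\gamma\ge2$. Let $(A,B)$ be a filling pair of multicurves, and let $G=\langle T_A,T_B\rangle\le \mathrm{Mod}(S)$ be the group generated by the two multitwists.

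A probability measure $\nu$ on $G$ is *non-elementary* if the group generated by its support contains two pseudo-Anosov classes with disjoint fixed sets in $\mathcal{PMF}(S)$. Let $\omega_n=s_1\cdots s_n$, where the $s_i$ are independent with law $\nu$. We write $\lambda_\varphi$ for the stretch factor of a pseudo-Anosov class $\varphi$, and $h(\omega)$ for the topological entropy of the sequence $(\omega_n)$ in the sense of Masai [17].

**Theorem 1.** *Let $\nu$ be a non-elementary probability measure on $G$.*

1. *The probability that $\omega_n$ is not pseudo-Anosov decays exponentially in $n$. In particular, almost surely $\omega_n$ is pseudo-Anosov for all large $n$.*
2. *If $\nu$ has finite first moment for the Teichmüller metric, then almost surely*
$$\lim_{n\to\infty}\frac1n\log\lambda_{\omega_n}=h(\omega)>0 .$$

This contains both main theorems of Baik–Choi–Kim [2]. Their Theorem A is the spectral theorem (2) under a finite second moment. Their Theorem B is the almost sure statement in (1), assuming that $G$ is free and that $\langle\operatorname{supp}\nu\rangle$ has finite rank.

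We deduce Theorem 1 from a statement about matrices. Throughout, $\|\cdot\|$ is the Euclidean operator norm. For $g\in \mathrm{SL}_2(\mathbb R)$ we have $\|g^{-1}\|=\|g\|\ge1$, and $g$ is *hyperbolic* if $|\operatorname{tr}g|>2$.

**Theorem 2.** *Let $\mu$ be a probability measure on a countable subset of $\mathrm{SL}_2(\mathbb R)$. Suppose that the group $\Gamma$ generated by its atoms contains two hyperbolic matrices with no common eigenline. Let $W_n=g_1\cdots g_n$, where the $g_i$ are independent with law $\mu$.*

1. *The quantity $\sup_{t\in\mathbb R}\mathbb P(\operatorname{tr}W_n=t)$ decays exponentially in $n$.*
2. *If $\mathbb E\log\|g_1\|<\infty$, then $L:=\lim_n\frac1n\mathbb E\log\|W_n\|$ is positive, and $\frac1n\log|\operatorname{tr}W_n|\to L$ almost surely.*

### Previously known results

The statements above are not new. The contribution of this paper is the proof. The existing approaches are as follows.

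**Deviation estimates.** Maher [16] proved that a non-elementary random walk on $\mathrm{Mod}(S)$ is pseudo-Anosov with probability tending to one, exponentially fast if the support is finite. Dahmani and Horbez [7] proved the spectral theorem for finite support and remarked that a second moment suffices. The proof in [2] rests on the large deviation estimates of Benoist and Quint. So does the strong law of Aoun and Sert [1] for spectral radii in $\mathrm{GL}_d(\mathbb C)$. Both need a second moment.

**Pivoting.** Baik, Choi and Kim [3] later proved both almost sure statements of Theorem 1 for all of $\mathrm{Mod}(S)$, together with linear growth of $\log\lambda_{\omega_n}$ under no moment condition. They combine the boundary theory of Maher and Tiozzo with a pivoting construction. Gouëzel [14] and Choi [5] obtained exponential estimates by pivoting. Péneau [18] developed the method for strongly irreducible proximal matrix products and proved the first-moment law for the spectral radius, which contains Theorem 2(2).

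**Anti-concentration.** Becker and Breuillard [4] proved that random walks on semisimple groups avoid proper subvarieties at a uniform exponential rate. They deduce this from uniform spectral gaps for quasi-regular representations. Theorem 2(1) is a non-uniform special case, and our proof also passes from a spectral gap to anti-concentration.

### What is new

Two elementary arguments replace this machinery.

* **Three copies (Section 3).** The function $\operatorname{tr}(XY)$ is bilinear. Using three independent copies of $X$, we reduce Theorem 2(1) to the fact that the walk is unlikely to send a given point of $\mathbb{CP}^1$ to another given point.
* **Three blocks (Section 4).** An inequality derived from Cayley–Hamilton shows that if $abc$ has small trace, then the end blocks nearly cancel in the product $ca$. But $ca$ is itself a random walk. Thus *any* exponential lower bound for norms yields the *sharp* growth rate for traces.

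Sections 2–4 prove Theorem 2 in full. Apart from textbook probability and functional analysis, they quote only the following theorem.

> **Furstenberg–Kesten** [12]. If $\mathbb E\log\|g_1\|<\infty$, then $L=\lim_n\frac1n\mathbb E\log\|W_n\|$ exists and $\frac1n\log\|W_n\|\to L$ almost surely.

We use no stationary measure, boundary convergence, Gromov hyperbolicity, Schottky set, pivotal time or sharp large deviation estimate. Pivoting has wider scope, since it treats all of $\mathrm{Mod}(S)$, whereas our proof uses the $2\times 2$ matrices provided by Thurston's construction.

Three ideas are borrowed. The $L^2$ argument of Section 2 goes back to Furstenberg [11] and Virtser [21]; for its use on atoms, compare Gorodetski–Kleptsyn [13]. Taking independent copies is the decoupling trick of Littlewood–Offord theory [6]. Interchanging two halves of a walk appears in Schillewaert [19], who credits Hou, Izeki, Ji, Karlsson and Wu. Under a first moment it gives convergence in probability there, using a sharp estimate for the interchanged product. Our three-block inequality needs only a crude estimate, and this is why it gives almost sure convergence.

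## 2. A spectral gap

In Sections 2–4 we work in the setting of Theorem 2.

**Lemma 3.** *There are $C\ge1$ and $0<r<1$ such that for all $n\ge0$ and all $x,y\in\mathbb{CP}^1$,*
$$\mathbb P(W_nx=y)\le Cr^n\qquad\text{and}\qquad \mathbb E\,\|W_n\|^{-2}\le Cr^n .$$

*Proof.* Let $(Z,m)$ be either $\mathbb{CP}^1$ with counting measure or $\mathbb R^2\setminus\{0\}$ with area. In both cases $\Gamma$ preserves $m$, and there is an equivariant map $p:Z\to\mathbb{CP}^1$, namely the identity or $v\mapsto\mathbb Cv$. On the complex Hilbert space $L^2(Z,m)$ put
$$U_gf=f\circ g^{-1},\qquad P=\sum_g\mu(g)U_g .$$
Each $U_g$ is unitary, $\|P\|\le1$, and $P^n=\mathbb E\,U_{W_n}$.

We claim that $P$ has spectral radius less than $1$. Otherwise its spectrum contains a point $z$ with $|z|=1$. This is a boundary point of the spectrum, hence an approximate eigenvalue: there are unit vectors $f_j$ with $\|Pf_j-zf_j\|_2\to0$. Then
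$$\sum_g\mu(g)\,\|U_gf_j-zf_j\|_2^2=2-2\operatorname{Re}\langle Pf_j,zf_j\rangle\longrightarrow0 .$$
For each atom $g$ of $\mu$, Cauchy–Schwarz now gives
$$\big\|\,|U_gf_j|^2-|f_j|^2\,\big\|_1\le2\,\|U_gf_j-zf_j\|_2\longrightarrow0 .$$
So any weak limit point of the probability measures $p_*(|f_j|^2m)$ on the compact space $\mathbb{CP}^1$ is $\Gamma$-invariant. A probability measure invariant under a hyperbolic matrix is carried by its two eigenlines, because all other points are wandering. By hypothesis, $\Gamma$ contains two hyperbolic matrices with no common eigenline. This contradiction proves the claim.

Hence $\|P^n\|\le Cr^n$ on both spaces, for some $C\ge 1$ and $0<r<1$. On the first space,
$$\mathbb P(W_nx=y)=\langle P^n\mathbf 1_{\{x\}},\mathbf 1_{\{y\}}\rangle\le Cr^n .$$
On the second, let $D$ be the unit disc. Since $gD\cap D\supseteq\|g\|^{-1}D$,
$$\pi\,\mathbb E\|W_n\|^{-2}\le\mathbb E\operatorname{area}(W_nD\cap D)=\langle P^n\mathbf 1_D,\mathbf 1_D\rangle\le\pi Cr^n. \qquad\square$$

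## 3. Three copies: proof of Theorem 2(1)

We first show that for every linear subspace $V\subset M_2(\mathbb R)$ of dimension at most $2$,
$$\mathbb P(W_n\in V)\le Cr^n. \tag{1}$$
This is trivial if $V$ contains no invertible matrix. Otherwise write $V=\operatorname{span}(a,b)$ with $a$ invertible, and let $v\in\mathbb C^2$ be an eigenvector of $a^{-1}b$. Every invertible element of $V$ sends the line $\mathbb Cv$ to the line $\mathbb Cav$. So (1) follows from Lemma 3.

Now put $k=\lfloor n/2\rfloor$ and $q=Cr^{k}$. Write $W_n=XY$, where $X=g_1\cdots g_k$ and $Y=g_{k+1}\cdots g_n$. Let $X_1,X_2,X_3$ be copies of $X$, independent of each other and of $Y$. By Jensen's inequality,
$$\mathbb P(\operatorname{tr}W_n=t)^3\le\mathbb E\Big[\mathbb P\big(\operatorname{tr}(XY)=t\mid Y\big)^3\Big]=\mathbb P\big(\operatorname{tr}(X_iY)=t\text{ for }i=1,2,3\big).$$

If $X_1,X_2,X_3$ are linearly dependent, then $X_2\in\operatorname{span}(X_1)$ or $X_3\in\operatorname{span}(X_1,X_2)$. By (1), this has probability at most $2q$.

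If they are linearly independent, the three equations $\operatorname{tr}(X_iy)=t$ define an affine line in the four-dimensional space $M_2(\mathbb R)$, because the trace form is nondegenerate. An affine line lies in a linear subspace of dimension $2$. By (1), conditionally on the $X_i$, the matrix $Y$ lies on this line with probability at most $q$.

Therefore, for every $t\in\mathbb R$,
$$\mathbb P(\operatorname{tr}W_n=t)\le\big(3Cr^{\lfloor n/2\rfloor}\big)^{1/3}. \tag{2}$$
This proves Theorem 2(1). $\square$

## 4. Three blocks: proof of Theorem 2(2)

**Lemma 4.** *For all $a,b,c\in\mathrm{SL}_2(\mathbb R)$,*
$$\|abc\|\,\|ca\|\le|\operatorname{tr}(abc)|\,\|a\|\,\|c\|+\big(\|a\|^2+\|c\|^2\big)\|b\| .$$

*Proof.* Put $w=abc$ and $t=\operatorname{tr}w$. Choose unit vectors $u,v$ with $wv=\|w\|u$. By Cayley–Hamilton, $w=tI-w^{-1}$, so $cw=tc-(ab)^{-1}$. Also $a^{-1}w=bc$. Applying these two identities to $v$ gives
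$$\|w\|\,|cu|\le|t|\,\|c\|+\|a\|\,\|b\|,\qquad \|w\|\,|a^{-1}u|\le\|b\|\,\|c\|. \tag{3}$$
Let $u^\perp$ be a unit vector orthogonal to $u$. For any unit vector $x$, write $ax=\alpha u+\beta u^\perp$. Then $|\alpha|\le\|a\|$ and
$$|\beta|=|\det(u,ax)|=|\det(a^{-1}u,x)|\le|a^{-1}u| .$$
Hence $\|ca\|\le\|a\|\,|cu|+\|c\|\,|a^{-1}u|$. Multiply by $\|w\|$ and use (3). $\square$

From now on assume $\mathbb E\log\|g_1\|<\infty$. We need a standard uniform upper bound.

**Lemma 5.** *Almost surely, $\log\|g_{i+1}\cdots g_j\|\le L(j-i)+o(n)$ as $n\to\infty$, uniformly in $0\le i\le j\le n$.*

*Proof.* Fix an integer $m\ge1$, and put
$$L_m=\tfrac1m\,\mathbb E\log\|W_m\|,\qquad R_k=\sum_{s=1}^k\big(\log\|g_{(s-1)m+1}\cdots g_{sm}\|-mL_m\big).$$
By the strong law of large numbers, almost surely $R_k=o(k)$ and $\log\|g_k\|=o(k)$. The product $g_{i+1}\cdots g_j$ consists of at most $(j-i)/m$ consecutive blocks of the above form and at most $2m$ further factors. So
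$$\log\|g_{i+1}\cdots g_j\|\le L_m(j-i)+2\max_{k\le n}|R_k|+2m\max_{k\le n}\log\|g_k\| .$$
The right side is at most $L(j-i)+|L_m-L|\,n+o(n)$. Almost surely this holds for every $m$, and $L_m\to L$. $\square$

*Proof of Theorem 2(2).* Write $r=e^{-3\delta}$ with $\delta>0$. Lemma 3 and Markov's inequality give
$$\mathbb P\big(\|W_n\|\le e^{\delta n}\big)\le Ce^{-\delta n}. \tag{4}$$
Together with Furstenberg–Kesten, this shows that $L\ge\delta>0$.

Fix $0<\varepsilon<1/2$, put $k=\lfloor\varepsilon n\rfloor$, and write $W_n=abc$ with
$$a=g_1\cdots g_k,\qquad b=g_{k+1}\cdots g_{n-k},\qquad c=g_{n-k+1}\cdots g_n .$$
The product $ca$ has the law of $W_{2k}$. By (4) and Borel–Cantelli, almost surely $\|ca\|>e^{2\delta k}$ for all large $n$. So Furstenberg–Kesten gives
$$\|W_n\|\,\|ca\|\ge e^{(L+2\delta\varepsilon)n-o(n)} .$$
On the other hand, Lemma 5 gives $\|a\|,\|c\|\le e^{\varepsilon Ln+o(n)}$ and $\|b\|\le e^{(1-2\varepsilon)Ln+o(n)}$. Hence
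$$\big(\|a\|^2+\|c\|^2\big)\|b\|\le e^{Ln+o(n)} .$$
Thus, for large $n$, the last term in Lemma 4 is at most half of the left side, and
$$|\operatorname{tr}W_n|\ge\frac{\|W_n\|\,\|ca\|}{2\,\|a\|\,\|c\|}\ge e^{(1-2\varepsilon)Ln-o(n)} .$$
Letting $\varepsilon\to0$ along a sequence, we obtain $\liminf\frac1n\log|\operatorname{tr}W_n|\ge L$ almost surely. The matching upper bound follows from $|\operatorname{tr}W_n|\le2\|W_n\|$. $\square$

## 5. Proof of Theorem 1

We translate between mapping classes and matrices using the following published results.

**(F1) Thurston's construction** ([20], [8, Chapter 14]). The group $G$ is represented by affine homeomorphisms of a singular flat structure on $S$. Their derivatives define a homomorphism $\rho:G\to\mathrm{PSL}_2(\mathbb R)$. A class $\varphi\in G$ is pseudo-Anosov if and only if $|\operatorname{tr}\rho(\varphi)|>2$. In that case $|\operatorname{tr}\rho(\varphi)|=\lambda_\varphi+\lambda_\varphi^{-1}$, and the invariant foliations of $\varphi$ are the straight-line foliations in the eigendirections of $\rho(\varphi)$. If $|\operatorname{tr}\rho(\varphi)|<2$, then $\varphi$ has finite order.

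**(F2) Teichmüller's theorem** ([8, Chapter 11]). These affine maps minimize dilatation in their isotopy classes. So if $\mathcal X$ is the point of Teichmüller space underlying the flat structure, then $d_{\mathcal T}(\mathcal X,\varphi\mathcal X)=\log\|\rho(\varphi)\|$ for all $\varphi\in G$.

**(F3) Wiman's bound** ([8, Chapter 7]). An element of finite order in $\mathrm{Mod}(S)$ has order at most $4\gamma+2$.

**(F4) Entropy equals drift** (Masai [17]). If $\nu$ is non-elementary and has finite first moment for $d_{\mathcal T}$, then almost surely $h(\omega)=\lim_n\frac1nd_{\mathcal T}(\mathcal X,\omega_n\mathcal X)$.

As in [2], (F4) serves only to identify the limit with the entropy. It plays no part in proving that $\frac1n\log\lambda_{\omega_n}$ converges to the drift.

Choose a lift $\tilde\rho(\varphi)\in\mathrm{SL}_2(\mathbb R)$ of each $\rho(\varphi)$, and put $g_i=\tilde\rho(s_i)$. Then $W_n$ is a lift of $\rho(\omega_n)$, and $\Gamma$ projects onto $\rho(\langle\operatorname{supp}\nu\rangle)$. By (F1), two pseudo-Anosov classes in $\langle\operatorname{supp}\nu\rangle$ with disjoint fixed sets give two hyperbolic matrices in $\Gamma$. These have no common eigenline, since one would give a common fixed point in $\mathcal{PMF}(S)$. So Theorem 2 applies.

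*Part (1).* Suppose that $\omega_n$ is not pseudo-Anosov. By (F1) and (F3), either $\operatorname{tr}W_n=\pm2$, or $W_n^{\,l}=\pm I$ for some $1\le l\le4\gamma+2$. In both cases $\operatorname{tr}W_n$ belongs to the finite set
$$\{2\cos(\pi j/l): j\in\mathbb Z,\ 1\le l\le4\gamma+2\}.$$
By Theorem 2(1), this event has exponentially small probability. Borel–Cantelli gives the almost sure statement.

*Part (2).* The moment condition does not depend on the base point, so by (F2) it says that $\mathbb E\log\|g_1\|<\infty$. Almost surely $\omega_n$ is pseudo-Anosov for all large $n$, and then $\lambda_{\omega_n}\le|\operatorname{tr}W_n|\le2\lambda_{\omega_n}$ by (F1). Theorem 2(2), Furstenberg–Kesten, (F2) and (F4) now give, almost surely,
$$\lim_{n\to\infty}\frac1n\log\lambda_{\omega_n}=L=\lim_{n\to\infty}\frac1nd_{\mathcal T}(\mathcal X,\omega_n\mathcal X)=h(\omega),$$
with $L>0$. $\square$

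## 6. Linear growth without moments

Because (2) is uniform in $t$, it also recovers the linear growth theorem of [3] in this setting, with an exponential bound.

**Corollary 6.** *Let $\nu$ be any non-elementary probability measure on $G$. There is $\kappa>0$ such that, outside an event of exponentially small probability, $\omega_n$ is pseudo-Anosov and $\log\lambda_{\omega_n}>\kappa n$.*

*Proof.* A stretch factor $\lambda$ on $S$ is an algebraic integer of degree at most $d=6\gamma-6$, and all its conjugates have modulus at most $\lambda$ ([20], [9], [10]). If $\lambda\le R$, the coefficients of its minimal polynomial are therefore integers of modulus at most $(2R)^d$. So there are $O(R^{d^2})$ stretch factors $\lambda\le R$.

Consequently, if $\omega_n$ is pseudo-Anosov with $\lambda_{\omega_n}\le e^{\kappa n}$, then $\operatorname{tr}W_n$ lies in a deterministic set of size $O(e^{\kappa d^2n})$. By (2), this has probability $O(e^{\kappa d^2n}r^{n/6})$, which decays exponentially if $\kappa$ is small. Theorem 1(1) completes the proof. $\square$
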